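\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thurston}{Theorem (Thurston \cite{Thurston})}
\newtheorem*{mainagain}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\CS}{\mathcal S}
\newcommand{\bG}{\overline\Gamma}

\title[Ping-pong and the rank of fibered 3--manifolds]
{Ping-pong and the rank of certain hyperbolic 3--manifolds fibering over the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Souto's theorem that, for a sufficiently high power of
a pseudo-Anosov map of a closed surface of genus $g$, the fundamental group of
the mapping torus has rank $2g+1$ and all its smallest generating sets are
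standard up to Nielsen equivalence. The proof is a ping-pong argument at
infinity. The only deep result it uses is that the group is Gromov hyperbolic.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{rank} of a group is the least size of a generating set. To bound it
from above one only has to exhibit generators. To bound it from below one has to
control all generating sets at once, and this is usually hard. Souto
\cite{Souto} achieved it for a natural family of 3--manifold groups, and the
purpose of this note is to give a simpler proof of his theorem.

Let $\Sigma$ be a closed orientable surface of genus $g\ge2$. The mapping torus
$M(F)$ of a mapping class $F$ of $\Sigma$ has fundamental group
$\pi_1(\Sigma)\rtimes\langle t\rangle$. A generating set of this group is
\emph{standard} if it has the form $(s_1,\dots,s_{2g},t)$, where
$s_1,\dots,s_{2g}$ generate $\pi_1(\Sigma)$.

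\begin{thm}[Souto]\label{main}
If $F$ is pseudo-Anosov, then for all sufficiently large $n$ the group
$\pi_1(M(F^n))$ has rank $2g+1$, and each of its generating sets with $2g+1$
elements is Nielsen equivalent to a standard one.
\end{thm}

Here generating sets are ordered tuples. Two tuples are \emph{Nielsen
equivalent} if one can pass from the first to the second by repeatedly
inverting an entry, exchanging two entries, or multiplying one entry on the
right by another. Since any two generating $2g$--tuples of $\pi_1(\Sigma)$ are
Nielsen equivalent (Zieschang \cite{Zieschang}, Louder \cite{Louder}), the
theorem implies that for large $n$ there is only one Nielsen class of smallest
generating sets.

In Section~\ref{sec:graphs} we encode tuples by labelled graphs and put any
sequence of tuples in a normal form: each edge is either a loop with a fixed
label or has length tending to infinity. Section~\ref{sec:pingpong} contains the
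main step, Proposition~\ref{pingpong}. In Section~\ref{sec:fiber} we give an
elementary proof of the theorem of Scott and Swarup \cite{ScottSwarup} on
subgroups of the fiber, and in Section~\ref{sec:proof} we deduce
Theorem~\ref{main}.

The plan of taking a graph of least length and looking for the fiber group among
its short edges is Souto's, who built on work of White \cite{White}. Labelled
graphs were used to study subgroups of hyperbolic groups by Arzhantseva
\cite{Arzhantseva}, and our shortening move is a fold in the sense of Stallings
\cite{Stallings}. The technical core of Souto's proof is a quantitative
statement \cite[Proposition 3.3]{Souto} about uniformly quasi-convex subgraphs
joined by long edges. He applies it repeatedly at growing scales, and he obtains
quasi-convexity from the tameness and covering theorems for Kleinian groups.
Dowdall and Taylor \cite{DowdallTaylor} prove a more general theorem by a
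similar induction. They quote the Scott--Swarup theorem and, for the technical
core, a theorem of Kapovich and Weidmann \cite{KW1,KW2}; see also Weidmann and
Weller \cite{WeidmannWeller}.

The simplification here comes from letting the long edges become infinite
\emph{before} doing any geometry. Their ends then become points at infinity.
Minimality of length forces these points into distinct orbits of a domain of
discontinuity, and this is exactly what Klein's ping-pong argument requires. The
quantitative statement, the uniform quasi-convexity constants and the induction
on scales all disappear, and no theory of Kleinian groups is needed. In
exchange, we get no explicit bound on $n$. Nor do we recover the results of
Biringer \cite{Biringer} and of Biringer and Souto \cite{BiringerSouto}, which
are uniform in the monodromy.

\section{Nielsen equivalence and labelled graphs}\label{sec:graphs}

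Let $\Gamma$ be a group with a fixed finite symmetric generating set, and let
$|\gamma|$ denote word length.

\begin{defi}
A \emph{labelled graph} is a finite connected graph $X$ together with a label
$\gamma_e\in\Gamma$ for each oriented edge $e$, such that the reversed edge
$\bar e$ has label $\gamma_e^{-1}$. Its \emph{length} is the sum of
$|\gamma_e|$ over the unoriented edges.
\end{defi}

Multiplying labels along paths gives a homomorphism $\pi_1(X,v)\to\Gamma$ for
each vertex $v$. We say that the image of an ordered free basis is a tuple
\emph{read from} $X$. Every tuple can be read from a rose.

Whenever we change the label of $e$, it is understood that the label of $\bar e$
changes accordingly. Two labelled graphs are \emph{equivalent} if they are
related by a sequence of the following moves.

\begin{itemize}
\item \emph{Slide.} Let $e$ start at $v$, and let $h$ be the label of a closed
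path at $v$ that crosses neither $e$ nor $\bar e$. Replace $\gamma_e$ by
$h\gamma_e$.
\item \emph{Contract.} Let an edge with label $c$ run from $v$ to $w\ne v$.
Multiply on the left by $c$ the labels of the other oriented edges starting at
$w$, and shrink the given edge to a point.
\item \emph{Split.} This is the inverse of a contraction. Choose $c\in\Gamma$
and some oriented edges starting at $v$. Add an edge with label $c$ from $v$ to
a new vertex $w$, move the initial points of the chosen edges to $w$, and
multiply their labels on the left by $c^{-1}$.
\end{itemize}

\begin{lem}\label{nielsen}
If $\CS$ and $\CS'$ are read from equivalent labelled graphs, then $\CS$ is
Nielsen equivalent to $\gamma\CS'\gamma^{-1}$ for some $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
Each move is realized by a homotopy equivalence that preserves the labels of
closed paths at $v$. A change of base vertex conjugates the homomorphism to
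$\Gamma$. Finally, any two bases of a free group of finite rank are Nielsen
equivalent, by Nielsen's theorem \cite[Chapter I]{LyndonSchupp}.
\end{proof}

\begin{defi}
Let $X_1,X_2,\dots$ be labellings of a single graph $X$, with labels
$\gamma^i_e$. The sequence $(X_i)$ is \emph{tight} if the following two
conditions hold.
\begin{itemize}
\item Each edge $e$ is either \emph{short}, meaning that it is a loop and
$\gamma_e^i$ does not depend on $i$, or \emph{long}, meaning that
$|\gamma_e^i|\to\infty$.
\item There is a constant $C$ such that no sequence of moves reduces the length
of any $X_i$ by more than $C$.
\end{itemize}
The \emph{vertex group} $H_v$ is the subgroup generated by the labels of the
short loops at $v$. We write $G_v^i$ for the image of $\pi_1(X_i,v)$ in
$\Gamma$, so that $H_v\subset G_v^i$ for all $i$.
\end{defi}

\begin{lem}\label{tight}
Let $r\ge2$ and let $(\CS_i)$ be a sequence of $r$--tuples in $\Gamma$. After
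passing to a subsequence, there is a tight sequence $(X_i)$ with $X_i$
equivalent to the rose labelled by $\CS_i$.
\end{lem}

\begin{proof}
Among the graphs equivalent to this rose, let $X_i$ have least length and,
subject to that, fewest edges. By the triangle inequality, a vertex $w$ of
valence one or two could be contracted away without increasing the length. So
there is no such vertex, and $X_i$ has at most $3r-3$ edges. After passing to a
subsequence, all the $X_i$ have the same underlying graph, and each label is
either constant or has length tending to infinity.

If an edge with constant label is not a loop, contract it in every $X_i$. This
multiplies the other labels by fixed elements. Hence it preserves the above
dichotomy and changes the length by a bounded amount. After finitely many such
contractions the sequence is tight.
\end{proof}

\section{Quasi-convex vertex groups}\label{sec:pingpong}

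In this section $\Gamma$ is torsion-free and Gromov hyperbolic; see \cite{BH}
for background. The action of $\Gamma$ on itself by left multiplication extends
to an action by homeomorphisms on the compact metrizable space
$\bG=\Gamma\cup\partial\Gamma$. Write $(x|y)=\frac12(|x|+|y|-|x^{-1}y|)$. If a
sequence $x_i$ in $\Gamma$ tends to $\xi\in\partial\Gamma$, then another
sequence $y_i$ does so if and only if $(x_i|y_i)\to\infty$. In particular,
multiplying a sequence on the right by a fixed element does not change its limit
in $\partial\Gamma$. The \emph{limit set} $\Lambda(H)$ of a subgroup $H$ is the
set of its accumulation points in $\partial\Gamma$. We need three well-known
facts, whose proofs we recall.

\begin{lem}\label{facts}
Let $\xi,\eta\in\partial\Gamma$ and let $H$ be a subgroup of $\Gamma$.
\begin{enumerate}
\item If $\gamma_i\to\xi$ and $\gamma_i^{-1}\to\eta$, and if $U$ and $V$ are
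neighborhoods of $\xi$ and $\eta$ in $\bG$, then
$\gamma_i(\bG\setminus V)\subset U$ for large $i$.
\item $H$ acts freely and properly discontinuously on
$\bG\setminus\Lambda(H)$.
\item If $H$ is quasi-convex and $\xi\in\Lambda(H)$, then there are a constant
$K$ and arbitrarily long elements $c\in H$ such that every sequence
$\gamma_i\to\xi$ satisfies
$$|c^{-1}\gamma_i|\le|\gamma_i|-|c|+K\quad\text{for large }i.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may take $U$ and $V$ closed, and then by density it suffices to consider
points of $\Gamma$. For any sequence $x_i\in\Gamma\setminus V$, the products
$(\gamma_i^{-1}|x_i)$ are bounded. Therefore
$(\gamma_i|\gamma_ix_i)=|\gamma_i|-(\gamma_i^{-1}|x_i)\to\infty$, and
$\gamma_ix_i\to\xi$.

(2) Suppose that a compact set $A\subset\bG\setminus\Lambda(H)$ meets $h_iA$ for
infinitely many distinct $h_i\in H$. Along a subsequence, $h_i$ and $h_i^{-1}$
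converge to points of $\Lambda(H)$, and this contradicts (1) with
$U=V=\bG\setminus A$. So the action is properly discontinuous. Its stabilizers
are finite, hence trivial.

(3) Taking a limit of geodesics from $1$ to points of $H$, we get a geodesic ray
from $1$ to $\xi$ that stays within some distance $q$ of $H$. Let $c\in H$ be
within distance $q$ of a point $x$ of the ray. Triangles are $\delta$--thin for
some $\delta$, so for large $i$ a geodesic from $1$ to $\gamma_i$ passes within
$\delta$ of $x$. This gives the inequality with $K=2(q+\delta)$.
\end{proof}

We come to the main step.

\begin{prop}\label{pingpong}
If all the vertex groups of a tight sequence $(X_i)$ are quasi-convex, then
$\bigcap_iG_v^i=H_v$ for every vertex $v$.
\end{prop}

\begin{proof}
Passing to a subsequence can only enlarge the intersection. So we may assume
that for each long oriented edge $e$ the labels $\gamma_e^i$ converge to a point
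$\xi_e\in\partial\Gamma$.

\begin{claim}
If a long edge $e$ starts at $v$, then $\xi_e\notin\Lambda(H_v)$.
\end{claim}

Otherwise, take $K$ and $c\in H_v$ from Lemma~\ref{facts}(3). Sliding $e$ over
the short loops at $v$, we can replace $\gamma_e^i$ by $c^{-1}\gamma_e^i$. For
large $i$ this shortens $X_i$ by at least $|c|-K$. Since $|c|$ can be
arbitrarily large, this contradicts tightness.

\begin{claim}
If $e$ and $e'$ are distinct long oriented edges starting at $v$, then
$\xi_{e'}\notin H_v\xi_e$.
\end{claim}

Suppose that $\xi_{e'}=h\xi_e$ with $h\in H_v$. Slide $e$ so that its label
becomes $h\gamma_e^i$. This adds at most $|h|$ to the length, and now the labels
of $e$ and $e'$ both tend to $\xi_{e'}$. Take $K$ and $c$ from
Lemma~\ref{facts}(3), applied to this point and to the whole group $\Gamma$.
Split $v$ using $c$ and the two edges $e,e'$. The new edge adds $|c|$ to the
length. For large $i$, multiplying the label of $e$ by $c^{-1}$ saves at least
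$|c|-K$, and then multiplying the label of $e'$ by $c^{-1}$ saves at least
$|c|-K$ more. (All this holds also when $e'=\bar e$: the operations on $e$ then
multiply the label of $e'$ on the right by fixed elements, which does not change
its limit.) In total we save at least $|c|-2K-|h|$, again contradicting
tightness.

\medskip
Now fix a vertex $v_0$ and an element $s\in\Gamma\setminus H_{v_0}$. We show
that $s\notin G_{v_0}^i$ for large $i$. By the two claims, the points $\xi_e$
belonging to the long edges that start at a vertex $v$ lie in distinct
$H_v$--orbits of $\bG\setminus\Lambda(H_v)$. Being at infinity, they are not in
the orbit of $1$ or of $s$. By Lemma~\ref{facts}(2) they therefore have
neighborhoods $U_e$ in $\bG$ with the following property.
\begin{itemize}
\item[$(*)$] For each $v$, the sets $hU_e$, with $h\in H_v$ and $e$ a long edge
starting at $v$, are pairwise disjoint and contain neither $1$ nor $s$.
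\end{itemize}
By Lemma~\ref{facts}(1), for large $i$ every long oriented edge $e$ satisfies
\begin{equation}\tag{$**$}
\gamma_e^i(\bG\setminus U_{\bar e})\subset U_e.
\end{equation}

Fix such an $i$ and drop it from the notation. Any
$\gamma\in G_{v_0}\setminus H_{v_0}$ can be written as
$$\gamma=h_0\,\gamma_{e_1}h_1\,\gamma_{e_2}\cdots h_{k-1}\,\gamma_{e_k}h_k,
\qquad k\ge1,$$
where $e_1,\dots,e_k$ is a closed path of long edges through vertices
$v_0,v_1,\dots,v_k=v_0$ and $h_j\in H_{v_j}$. Taking $k$ minimal, we have
$h_j\ne1$ whenever $e_{j+1}=\bar e_j$. Both $\bar e_j$ and $e_{j+1}$ start at
$v_j$, so $(*)$ gives
$$h_k\notin U_{\bar e_k}\qquad\text{and}\qquad
h_jU_{e_{j+1}}\subset\bG\setminus U_{\bar e_j}\quad\text{for }1\le j<k.$$
Reading the product from right to left and applying these relations alternately
with $(**)$, we find that $\gamma\in h_0U_{e_1}$. Hence $\gamma\ne s$ by $(*)$.
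\end{proof}

\section{Some facts on subgroups of the fiber}\label{sec:fiber}

From now on $F$ is a pseudo-Anosov homeomorphism, $\Pi=\pi_1(\Sigma)$, and
$\Gamma=\pi_1(M(F))=\Pi\rtimes\langle t\rangle$. The group $\Gamma$ is
torsion-free. Like the earlier proofs, ours starts from the following result.

\begin{thurston}
The group $\Gamma$ is Gromov hyperbolic.
\end{thurston}

Thurston shows much more, namely that $M(F)$ has a hyperbolic metric. The
statement above also follows from the combination theorem of Bestvina and Feighn
\cite{BestvinaFeighn}.

The next result is due to Scott and Swarup \cite{ScottSwarup}. The idea of
deriving it from the fact that the subgroup carries no leaf of the invariant
foliations goes back to Mitra \cite{Mitra}; see Dowdall, Kent and Leininger
\cite{DKL} for another approach. We give a direct proof.

\begin{prop}\label{fiber}
Every finitely generated subgroup $H$ of infinite index in $\Pi$ is quasi-convex
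in $\Gamma$.
\end{prop}

We use only basic properties of $F$; see \cite[Expos\'e 9]{FLP} or
\cite[Chapter 14]{FarbMargalit}. It preserves the horizontal and vertical
foliations of a singular Euclidean metric on $\Sigma$ with cone angles greater
than $2\pi$. A superscript $\circ$ will indicate that the cone points have been
removed. By a \emph{leaf} we mean a leaf of either foliation on $\Sigma^\circ$,
or on a cover of it. Every leaf in $\Sigma^\circ$ is dense.

The universal cover $P$ of $\Sigma$ is CAT(0) and Gromov hyperbolic, and
segments of leaves are geodesics in $P$. The group $\Gamma$ acts on $P$ by the
lifts of the powers of $F$. This action extends the deck action of $\Pi$ and
takes leaves to leaves.

\begin{lem}\label{leaves}
If $p\colon\hat\Sigma\to\Sigma$ is a connected cover of infinite degree and
$Q\subset\hat\Sigma$ is compact, then the segments of leaves contained in $Q$
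have bounded length.
\end{lem}

\begin{proof}
Suppose that $Q$ contains arbitrarily long segments of, say, horizontal leaves.
A limit of these is a bi-infinite horizontal geodesic, possibly passing through
cone points, and it contains an entire leaf. Thus the union $Z$ of the
horizontal leaves contained in $Q$ is not empty. It is closed in
$\hat\Sigma^\circ$, because $Q$ is closed.

For $x\in\Sigma^\circ$, let $m(x)$ be the number of points of $Z$ above $x$.
This number is finite, and it is constant along horizontal leaves. Since $Q$ is
compact and $Z$ is closed, there is a disk $D$ around $x$ such that $Z$ meets
only $m(x)$ of the sheets above $D$. Hence $m\le m(x)$ on $D$, and then
everywhere, since every leaf meets $D$. As $x$ was arbitrary, $m$ is constant.
It follows that $Z$ contains these $m(x)$ sheets entirely. So $Z$ is open as
well as closed, and $Z=\hat\Sigma^\circ$. Then $\hat\Sigma=Q$ is compact, a
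contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fiber}]
Fix $o\in P^\circ$. Finitely generated subgroups of $\Pi$ are quasi-convex in
$\Pi$, so the orbit $Ho$ is quasi-convex in $P$. For each $x\in P$, choose
$\rho(x)\in H$ such that $x'=\rho(x)o$ is a point of $Ho$ closest to $x$.

We recall a standard property of such projections: there is $K$ such that, if
$d(x',y')>K$, then $[x,y]$ has a subsegment of length $d(x',y')-K$ in the
$K$--neighborhood of $Ho$. (A point of $[x',y']$ far from both ends cannot be
close to $[x,x']$ or $[y,y']$, by the choice of $x'$ and $y'$. So it is close to
$[x,y]$, since quadrilaterals are slim.) The closed $K$--neighborhood of $Ho$
has compact image in $P/H$. Lemma~\ref{leaves} therefore gives a constant $B$
such that
$$d(x',y')\le B\quad\text{whenever $x$ and $y$ lie on a common leaf.}$$

Any two points of $P^\circ$ can be joined by a path made of finitely many
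segments of leaves. Choose $N$ so that $N$ segments suffice to join $o$ to $ao$
for each generator $a$ of $\Gamma$. Then $N$ segments also join $\gamma o$ to
$\gamma ao$, for every $\gamma\in\Gamma$. Hence
$\rho(\gamma o)^{-1}\rho(\gamma ao)$ lies in the finite set
$$A=\{h\in H: d(o,ho)\le NB\}.$$
Since $\rho(ho)=h$ for $h\in H$, following a shortest word for $h$ expresses $h$
as a product of $|h|$ elements of $A$. Thus $H$ is quasi-isometrically embedded
in $\Gamma$, and so it is quasi-convex \cite[III.$\Gamma$.3.6]{BH}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We identify $\pi_1(M(F^n))$ with the normal subgroup
$\Gamma_n=\Pi\rtimes\langle t^n\rangle$ of $\Gamma$. Standard generating sets
have $2g+1$ elements, so the theorem can be restated as follows.

\begin{mainagain}
For all sufficiently large $n$, every generating set of $\Gamma_n$ with at most
$2g+1$ elements is Nielsen equivalent to a standard one, and in particular has
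exactly $2g+1$ elements.
\end{mainagain}

\begin{proof}
Suppose that there are $n_i\to\infty$ and generating sets $\CS_i$ of
$\Gamma_{n_i}$ for which this fails. We may assume that they all have the same
size $r$, with $2\le r\le2g+1$. Pass to a subsequence and let $(X_i)$ be the
tight sequence given by Lemma~\ref{tight}. By Lemma~\ref{nielsen}, each $G_v^i$
is conjugate to the normal subgroup $\Gamma_{n_i}$, and hence equal to it.
Therefore
$$H_v\subset\bigcap_iG_v^i=\bigcap_i\Gamma_{n_i}=\Pi
\quad\text{for every vertex }v.$$
If every $H_v$ had infinite index in $\Pi$, then every $H_v$ would be
quasi-convex by Proposition~\ref{fiber}, and Proposition~\ref{pingpong} would
give $H_v=\Pi$, which is absurd. So some $H_v$ has finite index $d$ in $\Pi$.

The short loops at this vertex $v$, say $k$ in number, form part of a basis of
the free group $\pi_1(X_i,v)$ of rank $r$. They are not the whole basis, because
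$\Gamma_{n_i}\ne H_v$. On the other hand, they generate $H_v$, which is a
surface group with first Betti number $2+d(2g-2)$. Thus
$$2+d(2g-2)\le k\le r-1\le2g.$$
This forces $d=1$, $k=2g$ and $r=2g+1$. The tuple read from our basis therefore
has the form $(s_1,\dots,s_{2g},u)$, where $s_1,\dots,s_{2g}$ generate $\Pi$.

Conjugation in $\Gamma$ preserves $\Pi$. So by Lemma~\ref{nielsen}, $\CS_i$
itself is Nielsen equivalent to a tuple of this form. As that tuple generates
$\Gamma_{n_i}$, its last entry lies in $t^{\pm n_i}\Pi$. Inverting this entry if
necessary and multiplying it by the other entries and their inverses, we turn it
into $t^{n_i}$. Hence $\CS_i$ is Nielsen equivalent to a standard generating
set, contrary to its choice.
\end{proof}

\end{document}
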